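\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

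\title{Archimedean Higher Theta Lifts of Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E46; Secondary 11F27, 22E47}

\begin{document}

\begin{abstract}
The full theta lift is the first of a sequence of derived functors, the higher theta lifts. We compute all of them on the discrete series, for the unitary, orthogonal-symplectic and quaternionic real dual pairs of arbitrary ranks and signatures. At most one of them is non-zero, and it is irreducible. For a lift to a smaller group it is again a discrete series, placed in an explicit degree which is in general positive. In particular we obtain the real analogue of Mui\'c's conjecture on the irreducibility of full theta lifts. The proof solves Schmid's complex in the Fock model after inverting a joint harmonic.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of the theta correspondence to periods and branching laws pass through a see-saw identity. Such an identity involves the full theta lift, which a priori is only a module of finite length. When it is combined with an exact sequence, the derived functors of the full lift appear as well. At archimedean places one would like to know these objects first of all for the discrete series.

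Let us recall the definitions. Throughout, $(G,G')$ is one of the dual pairs
\[
(U(p,q),U(r,s)),\qquad (Sp(2l,\R),O(r,s)),\qquad (O^*(2l),Sp(r,s)),
\]
taken in either order. Let $\sP$ be the Fock model of the Weil representation. The \emph{higher theta lifts} of a genuine Harish-Chandra module $\pi$ of the metaplectic cover $\widetilde G$ are the $(\fg',\widetilde K')$-modules
\begin{equation}\label{def}
\Theta_i(\pi)=H_i(\fg,\widetilde K;\sP\otimes\pi^\vee).
\end{equation}
They are dual to the spaces $\mathrm{Ext}^i_{\fg,\widetilde K}(\sP,\pi)$, and $\Theta_0(\pi)$ is the full theta lift. For irreducible $\pi$, Howe \cite{Ho} proved that $\Theta_0(\pi)$ has finite length and, if non-zero, a unique irreducible quotient $\theta(\pi)$.

The small lift $\theta(\pi)$ of a discrete series is studied in \cite{A, Li, Moe, P, LPTZ, I}. Less is known about the full lift. Over $p$-adic fields, Mui\'c \cite{Mu} conjectured that the full lift of a discrete series is irreducible or zero; see \cite{CZ, MC} for recent work. Over $\R$, Loke and Ma \cite{LM} proved irreducibility for unitary representations of the smaller member in the stable range, with one exception. Geng and Wu \cite{GW} showed that $\theta(\pi)$ always occurs in $\Theta_0(\pi)$ with multiplicity one.

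The problem of computing the higher lifts was raised by Adams, Prasad and Savin \cite{APS}. Geng and Xue \cite{GX} proved that their smooth archimedean versions are Casselman--Wallach representations, and \cite{CLLTZ, D} contain vanishing results and computations for pairs of general linear groups. To our knowledge, neither the full nor the higher lifts of discrete series have been determined for the real pairs above. The case where $G$ is the larger member is of particular interest. There the integral of matrix coefficients used in \cite{Li} need not converge, and the higher lifts do not vanish.

The main results can be stated as follows. Let $n$ and $m$ be the dimensions of the standard representations of the complexified Lie algebras $\fg$ and $\fg'$. We measure the relative size of the two groups by
\begin{equation}\label{kappa}
\kappa=\frac{n-m-1}{2},\quad \frac{n-m-2}{2},\quad \frac{n-m}{2}\qquad\text{for }\fg=\mathfrak{gl}_n,\ \mathfrak{so}_n,\ \mathfrak{sp}_n\text{ respectively}.
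\end{equation}
Exchanging $G$ and $G'$ replaces $\kappa$ by $-1-\kappa$. We regard $G$ as the larger member when $\kappa\geq-\frac12$.

\begin{theorem}\label{main}
Let $\pi$ be an irreducible genuine discrete series of $\widetilde G$.

(1) There is at most one $i$ with $\Theta_i(\pi)\neq0$, and for this $i$ the module $\Theta_i(\pi)$ is irreducible. In particular $\Theta_0(\pi)$ is irreducible or zero.

(2) If $\kappa\geq-\frac12$, this module is a discrete series. Its Harish-Chandra parameter comes from that of $\pi$ by deleting the entries of absolute value at most $\kappa$. If $G_\flat\subset G$ is the classical subgroup carrying the deleted entries, then $i$ is half the dimension of the symmetric space of $G_\flat$, with an explicit correction when $G'$ is an odd orthogonal group.

(3) If $\kappa\leq-1$, then $i=0$.
\end{theorem}

The precise statements are Theorems A and B in Section 5. For unitary groups Theorem A reads as follows.

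\begin{theorem}\label{unitary}
Let $(G,G')=(U(p,q),U(r,s))$ with $p+q\geq r+s$, and let $\pi$ have Harish-Chandra parameter $(a_1,\ldots,a_p;b_1,\ldots,b_q)$. Put
\[
\Lambda_+=\{a_k:a_k>\kappa\}\cup\{b_k:b_k<-\kappa\},\qquad
\Lambda_-=\{b_k:b_k>\kappa\}\cup\{a_k:a_k<-\kappa\}.
\]
Let $p_0$ and $q_0$ be the numbers of the remaining $a_k$ and $b_k$.

(1) If $(|\Lambda_+|,|\Lambda_-|)\neq(r,s)$, then $\Theta_i(\pi)=0$ for all $i$.

(2) Otherwise $\Theta_i(\pi)=0$ for $i\neq p_0q_0$, and $\Theta_{p_0q_0}(\pi)$ is the discrete series with Harish-Chandra parameter $(\Lambda_+;\Lambda_-)$.
\end{theorem}

This resembles the Borel--Weil--Bott theorem. Every discrete series whose parameter contains $\kappa,\kappa-1,\ldots,-\kappa$ lifts to exactly one signature $(r,s)$ with $r+s=m$, in exactly one degree. The usual theta correspondence sees only the case $p_0q_0=0$.

Our use of Schmid's equations with the Fock model has a precedent in the method by which Liu \cite{Liu} evaluated zeta integrals on $U(2,1)$. It combines two facts: a discrete series is cut out by Schmid's first order equations \cite{S}, and the Weil representation is explicit on the joint harmonics. In \cite{Liu} the equations are solved on the group by hypergeometric functions. We impose them on the Fock model itself, and keep the whole complex to which the Schmid operator belongs. The simplest joint harmonics are the powers of one variable $y$. After localization along the line with coordinate $y$, the complex becomes a Koszul complex and can be solved in any rank. The outcome, Theorem \ref{principle}, says that higher theta lifting commutes with cohomological induction. Its division into an open and a closed piece is modelled on Kudla's filtration of Jacquet modules \cite{Ku}. Derived functors were applied to theta lifts in a different way in \cite{WZ, Ma}.

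The paper is organized as follows. Section 2 reviews the Fock model and the Schmid complex. In Section 3 we localize the Fock model and show that averaging over $K'$ recovers it, up to terms supported at the origin. Section 4 solves the localized complex and proves the induction principle. Section 5 computes the lifts, and shows by an example that Theorem \ref{main} does not extend to limits of discrete series.

\section{Preliminaries}

\subsection{Dual pairs and the Fock model}

Lie algebras are complexified, and $K,K'$ denote the complexifications of maximal compact subgroups. Write $\fg=\fk\oplus\fp$. The standard representation of $\fg$ has a $K$-stable decomposition $V=V^+\oplus V^-$. For $U(p,q)$, $O(p,q)$ and $Sp(p,q)$ this is the decomposition by signature, and $K$ is the product of the general linear, orthogonal or symplectic groups of the summands. For $Sp(2l,\R)$ and $O^*(2l)$ the summands are dual maximal isotropic subspaces, and $K=GL(V^+)$. We use the same notation for $G'$.

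The complexified symplectic space has a $K\times K'$-stable polarization $W=W^+\oplus W^-$. Outside the unitary case,
\[
W=V\otimes V',\qquad W^+=(V^+\otimes V'^+)\oplus(V^-\otimes V'^-).
\]
In the unitary case $W=(V\otimes V')\oplus(V\otimes V')^*$ and
\[
W^+=(V^+\otimes V'^+)\oplus(V^-\otimes V'^-)\oplus(V^+\otimes V'^-)^*\oplus(V^-\otimes V'^+)^*.
\]
The space $\fp$ interchanges $W^+$ and $W^-$. The Weyl algebra $\sA$ of $W$ acts on $\sP=S(W^+)$, with $W^+$ acting by multiplication and $W^-$ by derivations. An element $X\in\mathfrak{sp}(W)$ acts by the symmetrized quadratic element $\omega(X)\in\sA$ for which $[\omega(X),w]=Xw$.

We let $K\times K'$ act naturally on $S(W^+)$. Then $\omega$ differs on $\fk\oplus\fk'$ from the differential of this action by $\frac12\tr_{W^+}$. To keep covers out of the notation, we allow such a difference in the definition of a $(\fg,K)$-module. It must be half the differential of a character of $K$, and we call it the \emph{twist}. Twisted modules are ordinary modules for a double cover. Genuine modules are those with the twist of $\sP$, so that $\sP\otimes\pi^\vee$ in \eqref{def} is untwisted.

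\subsection{Parameters and joint harmonics}\label{params}

Fix maximal tori $T\subset K$ and $T'\subset K'$. A \emph{coordinate} of $\fg$ is a non-zero weight $w$ of $T$ in $V$, or in $V\oplus V^*$ in the unitary case. Its coweight $h\in\ft$ acts by $\pm1$ on the weight spaces $\pm w$ and by zero on the others. The centralizer of $h$ in $G$ is $U(1)\times G_0$, with $G_0$ in the same family as $G$. The non-negative eigenspaces of $\mathrm{ad}\,h$ form a parabolic subalgebra $\fq=\fl\oplus\fu$ with $\fl=\C h\oplus\fg_0$. Write $\rho(\fu)=\frac12\tr_\fu$, and let $\rho(h)$ be its value at $h$. Then \eqref{kappa} says
\begin{equation}\label{kappa2}
\kappa=\rho(h)-\frac m2 .
\end{equation}
The subspace of $W^+$ on which $h=1$ is a $K'$-module $V'(w)$. It is $V'^{\pm}$ if $w$ occurs in $V^\pm$. In the unitary case it is $(V'^{\mp})^*$ if $w$ occurs in $(V^\pm)^*$.

Suppose that $G$ has discrete series. We write a Harish-Chandra parameter as
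\[
\lambda=\mu_1w_1+\cdots+\mu_lw_l,\qquad \mu_1\geq\cdots\geq\mu_l\geq0,
\]
where the coordinates $w_1,\ldots,w_l$ form a basis of $\ft^*$. Let $h_k$ be their coweights. The eigenvalues of $h_k$ on $\sP$ lie in $\frac m2+\Z$, so a genuine parameter has all $\mu_k\in\kappa+\Z$.

Let $j$ be the number of $k$ with $\mu_k>\kappa$. We call $\lambda$ \emph{relevant} if there are linearly independent weights $w'_1,\ldots,w'_j$ of $T'$ such that $w'_k$ occurs in $V'(w_k)$. They are then unique up to conjugation by $K'$, and we put
\[
\lambda'=\mu_1w'_1+\cdots+\mu_jw'_j .
\]
The centralizers of the coweights of $w_1,\ldots,w_j$ and of $w'_1,\ldots,w'_j$ are written $U(1)^j\times G_\flat$ and $U(1)^j\times G'_\flat$. The variable $y\in W^+$ of weight $w_1+w_1'$ plays the role of $z_{11}$ in \cite{Liu}. Its powers are joint harmonics in the sense of \cite{Ho}.

\subsection{Discrete series and the Schmid complex}\label{facts}

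Let $\fq=\fl\oplus\fu$ be a parabolic subalgebra defined by a real combination of coweights, let $C$ be the centralizer of that element in $K$, and put $S=\dim(\fu\cap\fk)$. Bernstein's derived functors of a $(\fg,C)$-module $M$ are
\[
\Pi_i(M)=H_i(\fk,C;\C[K]\otimes M).
\]
Here $\C[K]\otimes M$ is the space of regular functions $f:K\to M$. The pair $(\fk,C)$ acts by right translation together with its untwisted action on $M$, and $K$ acts by left translation.

Suppose that $K$ acts algebraically on an algebra $A$, and that $M$ is an $A$-module compatibly with $(\fk,C)$. Then
\begin{equation}\label{DV}
(af)(x)=(x^{-1}\cdot a)f(x),\qquad a\in A,\ x\in K,
\end{equation}
makes $\Pi_i(M)$ an $A$-module. For $A=\cU(\fg)$ this is the usual $(\fg,K)$-module structure \cite{DV, MP}. If $F$ is a $K$-module, the substitution $f(x)\mapsto(1\otimes x)f(x)$ gives
\begin{equation}\label{mackey}
\Pi_i(M\otimes F)\cong\Pi_i(M)\otimes F,
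\end{equation}
compatibly with actions of algebras on the two factors.

For an $(\fl,C)$-module $Z$ put $I^\fq_i(Z)=\Pi_i(\cU(\fg)\otimes_{\cU(\fq)}Z)$. Its restriction to the identity component $K^0$ is the direct sum, over $K/K^0C$, of the conjugates of the corresponding module for $K^0$. We use the following facts from \cite[Chapters IV, V, XI and XII]{KV}.

(a) $I_i^\fq(Z)=0$ for $i>S$. Induction can be done in stages: if $\fq_1\subset\fq$ and $I^{\fq_1\cap\fl}_i(Z_1)$ vanishes for $i\neq S_1$, then $I^\fq_i(I_{S_1}^{\fq_1\cap\fl}(Z_1))\cong I^{\fq_1}_{i+S_1}(Z_1)$.

(b) (Shapiro's lemma.) If $I_i^\fq(Z)=0$ for $i\neq S$, then
\[
H_i(\fg,K;F\otimes I^\fq_S(Z))\cong H_{i+S}(\fq,C;F\otimes Z),\qquad i\in\Z,
\]
naturally in the $(\fg,K)$-module $F$ of opposite twist.

(c) Let $\fb=\ft\oplus\fn$ be a Borel subalgebra, $\rho=\rho(\fn)$, and let $\nu$ be regular and antidominant. Inducing a character $\C_{\nu-\rho}$ from $(\fb,T)$, one has $I_i^\fb(\C_{\nu-\rho})=0$ for $i\neq S$. Put $\pi_\nu=I_S^\fb(\C_{\nu-\rho})$. If $G$ is connected, this is the discrete series with Harish-Chandra parameter $\nu$. For $G=O(p,q)$ it is induced from that discrete series of the identity component. Every irreducible discrete series is a direct summand of some $\pi_\nu$.

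(d) (Bott \cite{Bo}.) Let $X$ be the flag variety of $K$ whose base point has stabilizer $C\exp(\fu\cap\fk)$. If $\mathcal L$ is a homogeneous line bundle on $X$ and $\chi$ is the fibre of $\mathcal L\otimes\bigwedge^STX$ at the base point, then
\[
\Pi_i(\cU(\fk)\otimes_{\cU(\fq\cap\fk)}\chi)\cong H^{S-i}(X,\mathcal L).
\]

(e) (Vogan \cite{V}.) Let $G$ be connected and $Z$ irreducible and unitary. Assume that $Z$ is \emph{weakly unipotent}: tensoring with a finite-dimensional $[\fl,\fl]$-module never produces a composition factor whose infinitesimal character for $[\fl,\fl]$ is shorter. Assume also the \emph{weakly fair} condition: the character of the centre of $\fl$ on $Z\otimes\C_{\rho(\fu)}$ pairs non-positively with the roots of $\fu$. Then $I^\fq_S(Z)$ is unitary.

If $\lambda$ is dominant for $\fb$, then $\pi_\lambda^\vee=\pi_{-\lambda}$, and (b) gives
\begin{equation}\label{schmid}
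\Theta_i(\pi_\lambda)\cong H_{i+S}(\fn,\sP)_{\lambda+\rho}.
\end{equation}
The complex on the right is the algebraic form of the Dolbeault complex from which the Schmid operator is derived in \cite{S}. We call it, and its analogue for $\fq$ in (b), the \emph{Schmid complex}.

\section{Localization of the Weil representations}

In this section we fix a coordinate $w$, its coweight $h$, and the associated $\fq=\fl\oplus\fu$, $C=GL_1\times K_0$ and $S$.

\subsection{A mixed model}

Decompose $W=W_1\oplus W_0\oplus W_{-1}$ and $\fu=\fu_1\oplus\fu_2$ by the eigenvalues of $h$. The space $E=W_{-1}$ is the standard representation of $\fg'$ or its dual. Regard $E$ as constant vector fields and $W_1$ as linear functions on $E$. Then $\sA=D(E)\otimes\sA(W_0)$, where $D(E)$ is the algebra of polynomial differential operators. Let $x_k$ be a basis of $E$ and $\xi_k$ the dual basis. Taking commutators with $W$ shows that
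\begin{equation}\label{ops}
\left\{
\begin{aligned}
&\omega(h)=\sum_k\xi_k\partial_{x_k}+\frac m2,\\
&\omega(v)=-\sum_k\xi_k\cdot(vx_k),\qquad v\in\fu_1,\\
&\omega(X)=-\sum_k\xi_k\partial_{Xx_k}-\frac12\tr_EX+\omega_0(X),\qquad X\in\fg'.
\end{aligned}\right.
\end{equation}
Here $vx_k\in W_0$, and $\omega_0$ is the action through $\sA(W_0)$. The space $\fu_2$ is non-zero only when $\fg$ is symplectic. It is then a line, acting by the multiples of the invariant quadratic form $Q$ on $E$. In the other cases we put $Q=0$. A vector $x$ is called \emph{isotropic} if $Q(x)=0$.

Put $E_+=E\cap W^-$, $E_-=E\cap W^+$ and $m_\pm=\dim E_\pm$. Thus $E_+^*=V'(w)$, and
\[
\sP=R\otimes\delta_-\otimes\sP_0 ,
\]
where $R=\C[E_+]$, $\delta_-=S(E_-)$ is the simple $D(E_-)$-module supported at the origin, and $\sP_0$ is the Fock model of $W_0$.

Let $\varepsilon=\dim(\fu_2\cap\fp)$ and $Q_\pm=Q|_{E_\pm}$. If $\varepsilon=1$, which means that $G'=O(r,s)$, then $Q=Q_++Q_-$ and $K'$ acts on $E_+$ through its direct factor $O(E_+)$. If $\varepsilon=0$, then $Q_+=0$ and $K'$ acts on $E_+$ through a direct factor $GL(E_+)$ or $Sp(E_+)$. We set
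\[
R^\natural=R\quad(\varepsilon=0),\qquad R^\natural=R[Q_+^{-1}]/R\quad(\varepsilon=1,\ m_+>0).
\]

A $D(E_+)$-module $\Phi$ is \emph{graded} if it is the sum of the eigenspaces $\Phi_t$, $t\in\Z$, of the Euler operator. For such a module, $\sP(\Phi)=\Phi\otimes\delta_-\otimes\sP_0$ is an $\sA$-module and a $(\fg,C)$-module. The Euler eigenvalues on $\delta_-$ are at most $-m_-$. Hence
\begin{equation}\label{bound}
\text{if } t\leq-m_+,\text{ the eigenvalues of $h$ on }\Phi_t\otimes\delta_-\otimes\sP_0\text{ are at most }-\frac m2 .
\end{equation}

\begin{lemma}\label{origin}
Let $m_+>0$, $U=E_+\setminus\{0\}$, and let $\Phi$ be graded. Then $\Phi\to\Gamma(U,\Phi)$ is bijective in degrees $>-m_+$.
\end{lemma}

\begin{proof}
The kernel and cokernel are $D(E_+)$-modules supported at the origin. By Kashiwara's equivalence \cite[\S1.6]{HTT} they are sums of copies of the delta module, whose Euler eigenvalues are at most $-m_+$.
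\end{proof}

\subsection{Inverting a joint harmonic}

Let $F$ be a vector space and $0\neq e\in F$. Choose linear coordinates $y,y_2,\ldots,y_k$ with $y(e)=1$ and $y_2(e)=\cdots=y_k(e)=0$. The local cohomology of $\cO_F$ along the punctured line $\C^\times e$ is the $D(F)$-module
\[
\Delta_F=\C[y^{\pm1}][\partial_2,\ldots,\partial_k]\,\delta,
\]
where $\delta$ is the class of $(y_2\cdots y_k)^{-1}$. The subspace $\Delta_F^0=\C[y^{\pm1}]\delta$ is the annihilator of the ideal of the line. The stabilizer of the line acts on $y^a\delta$ by the character $(\C e)^{-a}\otimes\det(F/\C e)$.

\begin{lemma}\label{verma}
Let $\mathfrak h$ be $\mathfrak{gl}(F)$, $\mathfrak{sp}(F)$ or $\mathfrak{so}(F)$. In the last case let $Q_F$ be the invariant quadratic form and assume $Q_F(e)=0$; otherwise put $Q_F=0$. Let $\mathfrak s\subset\mathfrak h$ be the stabilizer of $\C e$. Then
\[
\cU(\mathfrak h)\otimes_{\cU(\mathfrak s)}\Delta_F^0\longrightarrow\Delta_F
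\]
is an isomorphism onto the kernel of $Q_F$. In the orthogonal case $Q_F$ is surjective on $\Delta_F$.
\end{lemma}

\begin{proof}
Filter $\Delta_F$ by the order in $\partial_2,\ldots,\partial_k$. The associated graded space is $\C[y^{\pm1}]\otimes S(F/\C e)$. An element $X\in\mathfrak h$ raises the order by at most one, and acts on the graded space as multiplication by $-y\cdot Xe$. The map $X\mapsto Xe$ identifies $\mathfrak h/\mathfrak s$ with $F/\C e$ in the first two cases, and with $e^\perp/\C e$ in the third. By the Poincar\'e--Birkhoff--Witt theorem our map is injective, and it is onto in the first two cases.

In the third case the image is killed by the invariant function $Q_F$, and its graded space is $\C[y^{\pm1}]\otimes S(e^\perp/\C e)$. The function $Q_F$ lowers the order by one. On the graded space it is a non-zero multiple of $y$ times the derivation defined by the linear form $(e,\cdot)$. This operator is surjective with kernel $\C[y^{\pm1}]\otimes S(e^\perp/\C e)$, which proves the remaining claims.
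\end{proof}

\subsection{Averaging over $K'$}\label{average}

Assume that $E_+$ contains a non-zero isotropic vector. Equivalently, $V'(w)$ has a non-zero weight $w'$. Let $y\in E_+^*$ have weight $w'$, let $e\in E_+$ be the dual weight vector, and let $h'$ be the coweight of $-w'$, so that $h'e=e$. Define $\fq'=\fl'\oplus\fu'$, $C'$, $S'$ and $G_0'$ from $h'$. Then $\fq'$ is the stabilizer of $\C e$ in $\fg'$.

Put $\Delta=\Delta_{E_+}$. It is a graded $D(E_+)$-module and a $(\fk',C')$-module. We write $\Pi'_i$ for the Bernstein functors from $C'$ to $K'$. By \eqref{DV} each $\Pi'_i(\Delta)$ is a graded $K'$-equivariant $D(E_+)$-module.

\begin{proposition}\label{avg}
The restriction of $\Pi'_i(\Delta)$ to $U$ is zero for $i\neq S'$. For $i=S'$ it is equivariantly isomorphic to the restriction of $R^\natural$.
\end{proposition}

\begin{proof}
The complementary factor of $K'$ acts trivially, so we may assume that $K'$ acts faithfully on $E_+$. The invariant function $Q_+$ is locally nilpotent on $\Delta$, hence on $\Pi_i'(\Delta)$. Thus $\Pi_i'(\Delta)|_U$ is supported on the set $\Omega$ of non-zero isotropic vectors of $E_+$. This set is closed in $U$ and is a single $K'$-orbit.

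By Kashiwara's equivalence, equivariant $D$-modules on $U$ supported on $\Omega$ correspond to representations of the component group of the stabilizer of $e$ \cite[\S1.6, \S11.6]{HTT}. This group is trivial unless $\varepsilon=1$ and $m_+\geq3$, when it has order two. The simple objects are $R^\natural|_U$ and, in the exceptional case, its twist by $\det$. By Lemma \ref{origin}, in large degrees $\Pi'_i(\Delta)$ agrees with a direct sum of copies of $R^\natural$ and of this twist. It remains to count the copies.

Let $X\subset\mathbb P(E_+)$ be the image of $\Omega$, which has dimension $S'$. Let $\Delta^\sharp$ be the kernel of $Q_+$ on $\Delta$. By Lemma \ref{verma}, $\Delta^\sharp_t$ is induced from the character on $y^a\delta$, where $a=t+m_+-1$. The tangent space of $X$ at $\C e$ is $\Hom(\C e,E_+/\C e)$ if $\varepsilon=0$, and $\Hom(\C e,e^\perp/\C e)$ if $\varepsilon=1$. So this character is the fibre of $\cO(t+2\varepsilon)\otimes\bigwedge^{S'}TX$, and (d) gives
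\[
\Pi'_i(\Delta_t^\sharp)\cong H^{S'-i}(X,\cO(t+2\varepsilon)).
\]
For large $t$ this vanishes if $i\neq S'$, and equals $(R/Q_+R)_{t+2\varepsilon}$ if $i=S'$. When $\varepsilon=0$ we have $\Delta^\sharp=\Delta$ and the proof is complete.

Let $\varepsilon=1$. Then $Q_+$ is surjective on $\Delta$. It is also surjective on $R^\natural$, hence on every $\Pi'_i(\Delta)$ in large degrees. The long exact sequence therefore identifies $\Pi'_i(\Delta^\sharp_t)$, for large $t$, with the kernel of $Q_+$ on $\Pi'_i(\Delta)_t$. The kernel of $Q_+$ on $R^\natural_t$ is $(R/Q_+R)_{t+2}$. This is an irreducible representation of $O(E_+)$, and for $m_+\geq3$ it is not isomorphic to its twist by $\det$. Hence there is exactly one copy of $R^\natural$ for $i=S'$, and nothing else occurs.
\end{proof}

\section{Homology of the Schmid complex}

\subsection{Solution along the line}

We keep the assumptions of Subsection \ref{average}. Let $W_{00}\subset W_0$ be the kernel of $h'$. Its Fock model $\sP_{00}$ is that of the dual pair $(G_0,G'_0)$. We regard $w$ and $w'$ as characters of $\fl$ and $\fl'$ which vanish on $\fg_0$ and $\fg_0'$.

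\begin{proposition}\label{local}
The space $H_i(\fu,\sP(\Delta))$ vanishes for $i\neq S+\varepsilon$, and
\[
H_{S+\varepsilon}(\fu,\sP(\Delta))\cong\bigoplus_{\mu\in\kappa+\Z}\cU(\fg')\otimes_{\cU(\fq')}(N_\mu\otimes\sP_{00})
\]
as $(\fl\oplus\fg',C\times C')$-modules. Here $\fu'$ acts by zero on $N_\mu\otimes\sP_{00}$. The module $N_\mu$ is one-dimensional, with $\fl$ acting by $\mu w+\rho(\fu)$ and $\fl'$ by $\mu w'-\rho(\fu')$.
\end{proposition}

\begin{proof}
As an $\sA$-module, $\sP(\Delta)=\Delta_E\otimes\sP_0$. By \eqref{ops} the subspace $M=\Delta_E^0\otimes\sP_0$ is stable under $\fq\oplus\fq'$. On $M$ the space $\fu_2$ acts by zero, and $v\in\fu_1$ acts by $-y\cdot(ve)$.

Apply Lemma \ref{verma} to $\fg'$ and $E$. Since $\sP_0$ is a $\fg'$-module, the kernel of $Q$ on $\sP(\Delta)$ is $\cU(\fg')\otimes_{\cU(\fq')}M$. If $\fu_2\neq0$, then $Q$ is surjective, so the $\fu_2$-homology is this kernel tensored with $\fu_2$, in degree one. Put $d_2=\dim\fu_2$. Since $\fu$ commutes with $\fg'$, we get in all cases
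\begin{equation}\label{red}
H_i(\fu,\sP(\Delta))\cong\cU(\fg')\otimes_{\cU(\fq')}\Big(\textstyle\bigwedge^{d_2}\fu_2\otimes H_{i-d_2}(\fu/\fu_2,M)\Big).
\end{equation}

The map $v\mapsto ve$ identifies $\fu_1$ with the subspace of $W_0$ on which $h'=1$. Thus $W_0=(\fu_1\oplus\fu_1^*)\oplus W_{00}$, and accordingly $\sP_0=\sP_1\otimes\sP_{00}$. Recall that $e\in W^-$. So $ve$ lies in $W^-$ for $v\in\fu_1\cap\fk$, and in $W^+$ for $v\in\fu_1\cap\fp$. Hence
\[
\sP_1=S\big((\fu_1\cap\fk)^*\big)\otimes S(\fu_1\cap\fp),
\]
where $\fu_1\cap\fk$ acts by derivations of the first factor and $\fu_1\cap\fp$ by multiplication on the second.

As $y$ is invertible on $M$, the complex computing $H_*(\fu/\fu_2,M)$ is a product of a de Rham complex and a Koszul complex. Its homology lies in degree $d_1=\dim(\fu_1\cap\fk)$ and is
\[
\bigoplus_{a\in\Z}\ y^a\delta\otimes\gamma\otimes\sP_{00},\qquad \text{where }\gamma\text{ spans }\textstyle\bigwedge^{d_1}(\fu_1\cap\fk)\otimes1\subset\bigwedge^{d_1}\fu_1\otimes\sP_1 .
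\]
The total degree in \eqref{red} is $d_1+d_2=S+\varepsilon$.

It remains to find the action of $\fl\oplus\fq'$. The Lie algebra $\mathfrak{gl}(\fu_1)$ acts on the complex $\bigwedge\fu_1\otimes\sP_1$, and so on the class of $\gamma$ by a multiple of the trace. The identity matrix acts on $\gamma$ by
\[
d_1+\tfrac12\big(\dim(\fu_1\cap\fp)-d_1\big)=\tfrac12\dim\fu_1 .
\]
The multiple is therefore $\frac12$, and $\fg_0$ acts by $\rho(\fu)$. By \eqref{ops}, $\fg_0'$ acts on $y^a\delta$ by $\frac12\tr_E$, which equals $-\rho(\fu')$ on $\fg_0'$.

Put $\tau=\tr_Eh'$, which is $1$ in the unitary case and $0$ otherwise. The eigenvalues of $h$ and $h'$ are
\[
\begin{array}{c|ccc}
&y^a\delta&\gamma&\bigwedge^{d_2}\fu_2\\ \hline
h&a+1-m/2&d_1&2d_2\\
h'&-a-1+\tau/2&\frac12\dim\fu_1-d_1&0
\end{array}
\]
and both act by zero on $\sP_{00}$. Now $\rho(h)=\frac12\dim\fu_1+d_2$ and $\rho(\fu')(h')=\frac12(m-\tau)-d_2$. So $h+h'$ acts on the inducing module in \eqref{red} by the constant $\rho(h)-\rho(\fu')(h')$. Since $\fu'$ commutes with $h$ and raises the eigenvalue of $h'$, it acts by zero. Finally write the eigenvalue of $h$ as $\mu+\rho(h)$. Then $\mu$ runs over $\kappa+\Z$, and $h'$ acts by $-\mu-\rho(\fu')(h')$. This is the claim, because $w'(h')=-1$.
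\end{proof}

\subsection{The induction principle}

In the next theorem $G$ need not have discrete series, and $Z$ need not have finite length.

\begin{theorem}\label{principle}
Let $Z$ be an $(\fl,C)$-module whose twist is opposite to that of $\sP$. Assume that $h$ acts on $Z$ by $-\mu-\rho(h)$ with $\mu>\kappa$.

(1) If $V'(w)$ has no non-zero weight, then $H_i(\fq,C;\sP\otimes Z)=0$ for all $i$.

(2) Otherwise there is a spectral sequence of $(\fg',K')$-modules
\[
E^2_{a,b}=I^{\fq'}_{S'+a}\Big(H_b(\fg_0,K_0;\sP_{00}\otimes N_\mu\otimes Z)\Big)\ \Longrightarrow\ H_{S+a+b}(\fq,C;\sP\otimes Z).
\]
\end{theorem}

\begin{proof}
For a graded $D(E_+)$-module $\Phi$ consider the Schmid complex
\[
\sC(\Phi)=\Big(\textstyle\bigwedge^\bullet(\fq/\mathfrak c)\otimes\sP(\Phi)\otimes Z\Big)^C,\qquad \mathfrak c=\mathrm{Lie}\,C.
\]
It is exact as a functor of $\Phi$, and $\sC(R)$ computes $H_*(\fq,C;\sP\otimes Z)$.

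The eigenvalues of $h$ on the exterior algebra are at most $2\rho(h)$. So the eigenvalues on $\sP(\Phi)$ which contribute to $\sC(\Phi)$ are at least $\mu-\rho(h)$. This exceeds $-m/2$ by \eqref{kappa2}. By \eqref{bound},
\begin{equation}\label{only}
\sC(\Phi)\text{ involves only the spaces }\Phi_t\text{ with }t>-m_+ .
\end{equation}

Suppose that $\varepsilon=1$ and $m_+>0$. On $\sP(R[Q_+^{-1}])$ the operator $Q_+$ is invertible, and $Q_-$ is locally nilpotent and commutes with it. So the ideal $\fu_2$ of $\fq$ has no homology there, and $\sC(R[Q_+^{-1}])$ is acyclic. Thus, whenever $m_+>0$,
\begin{equation}\label{shift}
H_i(\sC(R))\cong H_{i+\varepsilon}(\sC(R^\natural)).
\end{equation}

In case (1) either $m_+=0$, or $\varepsilon=m_+=1$. Accordingly $R$ or $R^\natural$ lies in degrees $\leq-m_+$, and the claim follows from \eqref{only} and \eqref{shift}.

In case (2), $\sC(\Delta)$ is a bounded complex of $(\fg',C')$-modules. We compute its hyperhomology $\mathbb H_*$ for the functor $\Pi'_0$ in two ways.

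First apply $\Pi'_i$ term by term. By \eqref{mackey}, $\Pi'_i(\sP(\Delta))\cong\sP(\Pi'_i\Delta)$ as $\sA$-modules with $K'$-action. The differential of $\sC(\Delta)$ is built from $K'$-invariant elements of $\sA$, and taking $C$-invariants is exact. Hence $\Pi_i'(\sC(\Delta))\cong\sC(\Pi'_i\Delta)$ as complexes of $(\fg',K')$-modules. By Proposition \ref{avg}, Lemma \ref{origin} and \eqref{only}, this complex is zero for $i\neq S'$. For $i=S'$ the maps
\[
\Pi'_{S'}(\Delta)\longrightarrow\Gamma(U,\Pi'_{S'}\Delta)\cong\Gamma(U,R^\natural)\longleftarrow R^\natural
\]
identify it with $\sC(R^\natural)$. Together with \eqref{shift} this gives
\[
\mathbb H_i\cong H_{i-S'-\varepsilon}(\fq,C;\sP\otimes Z).
\]

Next take the homology of $\sC(\Delta)$ first. By Proposition \ref{local}, the Hochschild--Serre spectral sequence for $\fu\subset\fq$ degenerates. Invariance under the factor $GL_1$ of $C$ selects the summand $N_\mu$. So
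\[
H_{S+\varepsilon+b}(\sC(\Delta))\cong\cU(\fg')\otimes_{\cU(\fq')}H_b(\fg_0,K_0;\sP_{00}\otimes N_\mu\otimes Z).
\]
Applying $\Pi'_{S'+a}$ to this module gives $E^2_{a,b}$, which contributes to $\mathbb H_{S'+S+\varepsilon+a+b}$. The theorem follows.
\end{proof}

\subsection{Targets of rank zero}

The induction will end with the following computation.

\begin{lemma}\label{bottom}
Let $\lambda=\sum\mu_kw_k$ be dominant for $\fb=\ft\oplus\fn$. Assume that either

(1) $m=0$ and $\lambda=\rho$, or

(2) $G=Sp(2l,\R)$, $m=1$ and $\mu_k=l-k+\frac12$ for all $k$.

\noindent Let $c$ be the number of $k$ with $V'(w_k)\neq0$. Then $\Theta_i(\pi_\lambda)$ is one-dimensional for $i=\frac12\dim\fp-c$, and zero otherwise.
\end{lemma}

\begin{proof}
Since $\dim\fn-S=\frac12\dim\fp$, by \eqref{schmid} it suffices to show that $H_*(\fn,\sP)_{\lambda+\rho}$ is one-dimensional and lies in degree $\dim\fn-c$. In case (1), $\sP=\C$, and the weight $2\rho$ occurs in $\bigwedge\fn$ only in the top degree.

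In case (2) take $h=h_1$. The required eigenvalue of $h$ is $2\rho(h)-\frac12$, and $E$ is a line. Let $\delta_E=\C[x^{\pm1}]/\C[x]$, where $x$ is a coordinate on $E$. The eigenvalues of $h$ on $\delta_E$ are $-\frac12,-\frac32,\ldots$. So the required eigenspace of $\bigwedge\fu\otimes\delta_E\otimes\sP_0$ is the single term $\bigwedge^{\rm top}\fu\otimes x^{-1}\otimes\sP_0$, which is $\sP_0$ as a $\fg_0$-module.

If $V'(w_1)=0$, then $\sP=\delta_E\otimes\sP_0$. Otherwise $\sP=\C[x]\otimes\sP_0$. In that case $\fu_2$ acts invertibly on $\C[x^{\pm1}]\otimes\sP_0$, so $H_i(\fu,\sP)\cong H_{i+1}(\fu,\delta_E\otimes\sP_0)$. Thus the required eigenspace of $H_*(\fu,\sP)$ is $\sP_0$, placed in degree $\dim\fu$ or $\dim\fu-1$ respectively. The Hochschild--Serre spectral sequence and induction on $l$ finish the proof.
\end{proof}

\section{Explicit higher theta lifts}

Let $\lambda$ be a genuine Harish-Chandra parameter of $G$, with the notation of Subsection \ref{params}. We first apply Theorem \ref{principle} to $\pi_\lambda$.

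Suppose that $j\geq1$, and take $h=h_1$. Let $\lambda_0=\sum_{k\geq2}\mu_kw_k$, which is a parameter for $G_0$. The Borel subalgebra $\fb$ for which $\lambda$ is dominant lies in $\fq$. By (a) and (c), $\pi_\lambda^\vee=I_S^\fq(Z)$, where $Z$ is induced from $(\fb\cap\fl,T)$ and the character $-\lambda-\rho$. Moreover $I_i^\fq(Z)=0$ for $i\neq S$. Hence by (b)
\[
\Theta_i(\pi_\lambda)\cong H_{S+i}(\fq,C;\sP\otimes Z),\qquad i\in\Z .
\]
The element $h$ acts on $Z$ by $-\mu_1-\rho(h)$. If $V'(w_1)$ has no non-zero weight, all the lifts vanish. Otherwise $N_{\mu_1}\otimes Z$ is $\pi_{\lambda_0}^\vee$ as a $(\fg_0,K_0)$-module, and we obtain
\begin{equation}\label{step}
E^2_{a,b}=I^{\fq'}_{S'+a}\big(\chi_1\otimes\Theta_b(\pi_{\lambda_0})\big)\ \Longrightarrow\ \Theta_{a+b}(\pi_\lambda).
\end{equation}
Here $\Theta_b(\pi_{\lambda_0})$ is the lift from $G_0$ to $G_0'$, and $\chi_1$ is a character of $(\fl',C')$ with differential $\mu_1w_1'-\rho(\fu')$.

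The pair $(G_0,G_0')$ has the same $\kappa$ as $(G,G')$. The parameter $\lambda$ is relevant if and only if $w'_1$ exists and $\lambda_0$ is relevant. By induction on $j$,
\begin{equation}\label{irrelevant}
\Theta_i(\pi_\lambda)=0\text{ for all }i\text{ if $\lambda$ is not relevant.}
\end{equation}

If $\lambda$ is relevant, the $j$ successive steps produce a parabolic subalgebra $\fq'_\lambda=\fl'_\lambda\oplus\fu'_\lambda$ of $\fg'$, with Levi subgroup $U(1)^j\times G'_\flat$. Put $S_\lambda'=\dim(\fu'_\lambda\cap\fk')$. Since $\mu_1\geq\cdots\geq\mu_j\geq0$, the weight $\lambda'$ pairs non-positively with the roots of $\fu'_\lambda$.

When $G'_\flat=O(1)$, it acts on a line in $V'^\eta$ for some sign $\eta$. We then let $c(\lambda)$ be the number of $k>j$ such that $w_k$ occurs in $V^\eta$. In all other cases $c(\lambda)=0$.

\begin{thmA}
Assume that $\kappa\geq-\frac12$. If $\lambda$ is not relevant, all $\Theta_i(\pi_\lambda)$ vanish. If $\lambda$ is relevant, then $G'_\flat$ is trivial or $O(1)$, and $\Theta_i(\pi_\lambda)$ vanishes except in degree
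\[
i(\lambda)=\frac12\dim\fp_\flat-c(\lambda),
\]
where $\fg_\flat=\fk_\flat\oplus\fp_\flat$ is the Cartan decomposition for $G_\flat$. In that degree it is an irreducible discrete series with Harish-Chandra parameter $\lambda'$.
\end{thmA}

\begin{proof}
By \eqref{irrelevant} we may assume that $\lambda$ is relevant, so that $j\leq\rank\fg'$. We count the entries with $\mu_k\leq\kappa$.

In the unitary case the signed entries of $\lambda$ are distinct, and $[-\kappa,\kappa]$ contains $n-m$ points of $\kappa+\Z$. In the other cases the $\mu_k$ are distinct, and they are positive unless $\fg$ is even orthogonal. By \eqref{kappa}, in every case the number of available values is $\rank\fg-\rank\fg'$. It follows that $j=\rank\fg'$ and that all the available values occur.

Hence $G'_\flat$ is trivial or $O(1)$, and the parameter $\sum_{k>j}\mu_kw_k$ of $G_\flat$ is as in Lemma \ref{bottom}. Moreover $\fq'_\lambda$ is a Borel subalgebra. The numbers $\mu_1,\ldots,\mu_j$ are positive, so $\lambda'$ is regular and antidominant for it.

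We show by induction on $j$ that the lifts lie in degree $i(\lambda)$ and that
\begin{equation}\label{answer}
\Theta_{i(\lambda)}(\pi_\lambda)\cong I^{\fq'_\lambda}_{S'_\lambda}(\chi),
\end{equation}
where $\chi$ is a character of $(\ft',T'\times G'_\flat)$ with differential $\lambda'-\rho(\fu'_\lambda)$. For $j=0$ this is Lemma \ref{bottom}. For $j\geq1$ we have $i(\lambda_0)=i(\lambda)$, and by induction \eqref{step} has a single non-zero row. Induction in stages then gives
\[
\Theta_i(\pi_\lambda)\cong I^{\fq'_\lambda}_{S'_\lambda+i-i(\lambda)}(\chi).
\]
By (c) this vanishes for $i\neq i(\lambda)$, which proves the claim.

If $G'$ is connected, \eqref{answer} is the asserted discrete series. Let $G'=O(r,s)$. On the identity component, \eqref{answer} is the sum of the conjugates of one discrete series, indexed by $K'/K'^0G'_\flat$. The centralizer of $\lambda'$ in $K'$ is $T'\times G'_\flat$, so these conjugates are pairwise inequivalent. They are permuted transitively by $K'$, and the module is irreducible.
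\end{proof}

For $G=O(p,q)$ the module $\pi_\lambda$ may be reducible. If $\lambda$ is relevant, Theorem A shows that exactly one of its irreducible summands has a non-zero lift. For $G'=O(r,s)$ with $r+s$ odd there are two discrete series with parameter $\lambda'$. The one which occurs is determined by the fact that $-1\in K$ and $-1\in K'$ act in the same way on $\sP$.

The same induction applies to lifts to a larger group.

\begin{thmB}
Assume that $\kappa\leq-1$. Then $\Theta_i(\pi_\lambda)=0$ for $i>0$. If $\lambda$ is not relevant, then also $\Theta_0(\pi_\lambda)=0$. If $\lambda$ is relevant, then
\[
\Theta_0(\pi_\lambda)\cong I^{\fq'_\lambda}_{S'_\lambda}(\chi\otimes\sP_\flat).
\]
Here $\chi$ is a character with differential $\lambda'-\rho(\fu'_\lambda)$. The module $\sP_\flat$ is the Weil representation of the metaplectic cover of $G'_\flat$ if $G$ is odd orthogonal, and is trivial otherwise. For each irreducible summand $\pi$ of $\pi_\lambda$, the module $\Theta_0(\pi)$ is irreducible or zero.
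\end{thmB}

\begin{proof}
Again we may assume that $\lambda$ is relevant. Now $j=\rank\fg$, so $G_\flat$ is trivial or $O(1)$, and $\sP_\flat$ is the Fock model of $(G_\flat,G'_\flat)$. For $j=0$ the formula follows from \eqref{schmid}.

For $j\geq1$, by induction \eqref{step} has only the row $b=0$. Therefore
\[
\Theta_i(\pi_\lambda)\cong I^{\fq'}_{S'+i}\big(\chi_1\otimes\Theta_0(\pi_{\lambda_0})\big),\qquad i\in\Z .
\]
The left side vanishes for $i<0$, and the right side vanishes for $i>0$ by (a). Induction in stages gives the stated formula.

The irreducible summands of $\chi\otimes\sP_\flat$ are unitary. They are weakly fair because $\lambda'$ pairs non-positively with the roots of $\fu'_\lambda$. We check that they are weakly unipotent. This is clear for a character.

For the Weil representation of $\mathfrak{sp}_{2k}$, let $F$ be a finite-dimensional module. The product of the character of $\sP_\flat\otimes F$ with the Weyl denominator is
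\[
\pm\,\mathrm{ch}(F)\cdot\prod_{a=1}^k(e^{x_a/2}+e^{-x_a/2})\cdot\prod_{a<b}(e^{x_a}+e^{-x_a}-e^{x_b}-e^{-x_b}).
\]
This is anti-invariant under the Weyl group of type $D_k$. So the entries of each exponent lie in $\frac12+\Z$ and have distinct absolute values. Every non-zero primary component of $\sP_\flat\otimes F$ contributes an exponent conjugate to its infinitesimal character. That character is therefore at least as long as $(k-\frac12,\ldots,\frac12)$, the infinitesimal character of $\sP_\flat$.

By (e), $\Theta_0(\pi_\lambda)$ is unitary for the identity component of $\widetilde G'$, and hence is a semisimple $(\fg',K')$-module. The same is true of its direct summand $\Theta_0(\pi)$. By Howe's theorem this summand has at most one irreducible quotient, so it is irreducible or zero.
\end{proof}

Theorem \ref{main} follows from Theorems A and B, since every irreducible discrete series is a summand of some $\pi_\lambda$.

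In the unitary case with $\kappa\geq-\frac12$, the rule for $V'(w)$ shows that $\lambda$ is relevant exactly when $|\Lambda_+|\leq r$ and $|\Lambda_-|\leq s$. The count in the proof of Theorem A forces equality. Then $\lambda'=(\Lambda_+;\Lambda_-)$ and $G_\flat=U(p_0,q_0)$, which proves Theorem \ref{unitary}.

We end by showing that Theorem \ref{main} fails for limits of discrete series. Take $(G,G')=(U(3,1),U(1,1))$. Let $\pi$ be the limit of discrete series with parameter $(\frac12,\frac12,-\frac12;\frac12)$ and lowest $K$-type $\sigma=(0,0,0;1)$. Write $\sP=\C[z_{ab}]$, with $1\leq a\leq4$ and $b=1,2$.

The polynomials $z_{42}$ and $z_{41}z_{42}^2$ both span $\sigma$, and their $\fk'$-weights are $(1,0)$ and $(0,1)$. They generate these two weight spaces of $\sP$ freely over $\C[z_{a1}z_{41},z_{a2}z_{42}:a\leq3]$. Each weight space is thus isomorphic to $\cU(\fg)\otimes_{\cU(\fk)}\sigma$ and maps onto $\pi$. So both weights occur in $\Theta_0(\pi)$. By \cite{Pr} this module has infinitesimal character $(\frac12,\frac12)$. No irreducible module of $U(1,1)$ with that infinitesimal character contains both weights, and $\Theta_0(\pi)$ is therefore reducible.

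\begin{thebibliography}{CLLTZ}

\bibitem[A]{A} J. Adams, \emph{Discrete spectrum of the reductive dual pair $(O(p,q),Sp(2m))$}, Invent. Math. 74 (1983).

\bibitem[APS]{APS} J. Adams, D. Prasad and G. Savin, \emph{Euler--Poincar\'e characteristic for the oscillator representation}, in: Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, 2017.

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

\bibitem[CLLTZ]{CLLTZ} R. Chen, Y. Li, X. Long, C. Tang and J. Zou, \emph{Godement--Jacquet $L$-function and homological theta lifting}, arXiv:2507.07531.

\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Big Theta equals small theta generically}, arXiv:2309.06343.

\bibitem[D]{D} J. Droschl, \emph{Higher theta lifts via BGG resolutions}, arXiv:2611.07090.

\bibitem[DV]{DV} M. Duflo and M. Vergne, \emph{Sur le foncteur de Zuckerman}, C. R. Acad. Sci. Paris 304 (1987).

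\bibitem[GW]{GW} Z. Geng and K. Wu, \emph{Multiplicity one property for Archimedean theta correspondence}, arXiv:2609.26630.

\bibitem[GX]{GX} Z. Geng and H. Xue, \emph{Casselman--Wallach property for homological theta lifting}, arXiv:2601.14832.

\bibitem[Ho]{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989).

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Progr. Math. 236, 2008.

\bibitem[I]{I} A. Ichino, \emph{Theta lifting for discrete series representations of real unitary groups}, arXiv:2002.09148.

\bibitem[Ku]{Ku} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem[KV]{KV} A. W. Knapp and D. A. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Li]{Li} J.-S. Li, \emph{Theta lifting for unitary representations with non-zero cohomology}, Duke Math. J. 61 (1990).

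\bibitem[Liu]{Liu} D. Liu, \emph{Archimedean zeta integrals on $U(2,1)$}, arXiv:1503.06730.

\bibitem[LM]{LM} H. Y. Loke and J. Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. 151 (2015).

\bibitem[LPTZ]{LPTZ} J.-S. Li, A. Paul, E.-C. Tan and C.-B. Zhu, \emph{The explicit duality correspondence of $(Sp(p,q),O^*(2n))$}, J. Funct. Anal. 200 (2003).

\bibitem[Ma]{Ma} J. Ma, \emph{Derived functor modules, dual pairs and $U(\fg)^K$-actions}, J. Algebra 450 (2016).

\bibitem[MC]{MC} \emph{On the Mui\'c conjecture II: the structure of the big theta lift}, arXiv:2612.09534.

\bibitem[Moe]{Moe} C. M{\oe}glin, \emph{Correspondance de Howe pour les paires r\'eductives duales: quelques calculs dans le cas archim\'edien}, J. Funct. Anal. 85 (1989).

\bibitem[MP]{MP} D. Mili\v{c}i\'c and P. Pand\v{z}i\'c, \emph{Equivariant derived categories, Zuckerman functors and localization}, in: Geometry and Representation Theory of Real and $p$-adic Groups, Progr. Math. 158, 1998.

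\bibitem[Mu]{Mu} G. Mui\'c, \emph{On the structure of theta lifts of discrete series for dual pairs $(Sp(n),O(V))$}, Israel J. Math. 164 (2008).

\bibitem[P]{P} A. Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998).

\bibitem[Pr]{Pr} T. Przebinda, \emph{The duality correspondence of infinitesimal characters}, Colloq. Math. 70 (1996).

\bibitem[S]{S} W. Schmid, \emph{Homogeneous complex manifolds and representations of semisimple Lie groups}, thesis, Berkeley, 1967.

\bibitem[V]{V} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).

\bibitem[WZ]{WZ} N. R. Wallach and C.-B. Zhu, \emph{Transfer of unitary representations}, Asian J. Math. 8 (2004).

\end{thebibliography}

\end{document}
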